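\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Cay{\mathrm{Cay}}
\def\Ga{\Gamma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Nowhere-zero 3-flows in Cayley graphs on solvable groups with noncyclic abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte's 3-flow conjecture predicts a nowhere-zero $3$-flow in every $4$-edge-connected graph. We verify it for all connected Cayley graphs of valency at least four on a solvable group $G$, provided that $G/G'$ is neither cyclic nor the Klein four-group. No condition is placed on the derived subgroup $G'$. We also give a linear criterion which yields nowhere-zero $3$-flows in Cayley graphs on split extensions of elementary abelian $2$-groups by arbitrary groups of even order.
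\end{abstract}

\section{Introduction}
\label{sec:int}

Throughout, groups are finite, and graphs are finite and have no loops but may have parallel edges. A graph without parallel edges is \emph{simple}. A \emph{nowhere-zero $k$-flow} in a graph consists of an orientation and an assignment of integers from $\{\pm1,\ldots,\pm(k-1)\}$ to the edges such that inflow equals outflow at every vertex. We refer to \cite{Z1997} for the theory of such flows, one of whose central problems is the following.

\begin{conj}[Tutte]
\label{Tutte}
Every $4$-edge-connected graph admits a nowhere-zero $3$-flow.
\end{conj}

Jaeger \cite{J1979} obtained a nowhere-zero $4$-flow under the same hypothesis. Thomassen \cite{Th2012} obtained a nowhere-zero $3$-flow in every $8$-edge-connected graph, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ2013} lowered $8$ to $6$.

A \emph{connection multiset} of a group $G$ is a multiset $X$ of nonidentity elements in which $x$ and $x^{-1}$ always occur equally often. The \emph{Cayley graph} $\Cay(G,X)$ has vertex set $G$, and the number of edges between $g$ and $h$ is the multiplicity of $g^{-1}h$ in $X$. Its valency is $|X|$, and it is connected exactly when $X$ generates $G$. By a theorem of Mader \cite{M1971}, a connected simple Cayley graph of valency $k$ is $k$-edge-connected. Conjecture \ref{Tutte} therefore predicts a nowhere-zero $3$-flow in every simple Cayley graph of valency at least four, and by \cite{LTWZ2013} only valency five is in doubt.

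The prediction was confirmed for abelian groups by Poto\v cnik, \v Skoviera and \v Skrekovski \cite{PSS2005} and for nilpotent groups by N\'an\'asiov\'a and \v Skoviera \cite{NS2009}. Dihedral groups and some of their relatives were treated in \cite{YL2011,LL2015,AI2019}. Zhang and Zhou \cite{ZZ2022} settled connected Cayley graphs on supersolvable groups with a noncyclic Sylow $2$-subgroup, as well as Cayley graphs on groups whose derived subgroup has square-free order. Most recently, Ahanjideh and Kov\'acs dealt with solvable groups of twice square-free order \cite{AK1} and with certain groups of order $p^2n$, where $n$ is square-free and coprime to the prime $p$ \cite{AK2}. Related results on vertex-transitive graphs can be found in \cite{LZ2016,ZZ22}.

The natural goal of this line of work is the class of all solvable groups, for which the corresponding result on $4$-flows is due to Alspach, Liu and Zhang \cite{ALZ1996}. Each of the results on Cayley graphs just listed restricts either the order of $G$ or the way in which $G$ acts on its chief factors. Our first theorem restricts only the \emph{abelianization} $G/G'$, where $G'$ is the derived subgroup of $G$.

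\begin{theorem}
\label{main}
Let $G$ be a solvable group such that $G/G'$ is neither cyclic nor isomorphic to $\Z_2\times\Z_2$. Then every connected Cayley graph of valency at least four on $G$ admits a nowhere-zero $3$-flow.
\end{theorem}

Thus $G$ may have any Fitting length and any Sylow $2$-subgroup. For instance, the theorem applies to $K\times\Z_3\times\Z_3$ for every solvable group $K$. The proof needs much less than solvability: it works for any group with such an abelianization, as long as the connection multiset contains an involution whose normal closure is not perfect.

Our second theorem puts no condition on the abelianization, and applies to nonsolvable groups as well. If $N$ is an elementary abelian normal $2$-subgroup of $G$, we write $N$ additively when regarding it as a vector space over $\F_2$, and we put ${}^g n=gng^{-1}$ for $g\in G$ and $n\in N$. For $a,b\in G$, define the subspace
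$$
W(a,b)=\{y+{}^a y:\ y\in N,\ {}^b y=y\}.
$$

\begin{theorem}
\label{split}
Let $G=N\rtimes K$, where $N$ is an elementary abelian $2$-group and $K$ is a group of even order. Let $X=\{a,a^{-1},b,b^{-1},z\}$ be a connection multiset which generates $G$, with $z\in N$. If
$$
z,\ {}^a z\notin W(a,b)\qquad\text{and}\qquad z,\ {}^b z\notin W(b,a),
$$
then $\Cay(G,X)$ admits a nowhere-zero $3$-flow. In particular, this is so for every choice of $z$ if neither $a$ nor $b$ centralizes a nonidentity element of $N$.
\end{theorem}

As an example, take the perfect group $\mathrm{AGL}_3(2)=\F_2^3\rtimes \mathrm{GL}_3(2)$, let $a$ and $b$ generate different Sylow $7$-subgroups of $\mathrm{GL}_3(2)$, and let $z$ be any nontrivial translation.

Both theorems allow parallel edges. In this generality, neither the exclusion of cyclic abelianizations in Theorem \ref{main} nor the assumption that $|K|$ is even in Theorem \ref{split} can be dropped. Indeed, Ahanjideh and Kov\'acs \cite{AK1} showed that $\Cay(A_4,\{a,a^{-1},a,a^{-1},z\})$ has no nowhere-zero $3$-flow when $a$ has order $3$ and $z$ has order $2$. (That graph has a $3$-edge-cut, so it does not contradict Conjecture \ref{Tutte}.)

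We fall short of the goal stated above. Theorem \ref{main} reduces the conjecture for simple Cayley graphs on solvable groups to connected graphs on groups whose abelianization is cyclic or $\Z_2\times\Z_2$, and we do not settle these two cases. In particular, Theorem \ref{main} does not contain the results of \cite{ZZ2022,AK1,AK2}, all of which include groups with such abelianizations.

Section \ref{sec:basic} recalls two standard lemmas. In Section \ref{sec:layer} we decompose a Cayley graph that is layered over an odd cycle into three subgraphs with nowhere-zero $3$-flows. Section \ref{sec:tech} contains the group theory and linear algebra that we need, and Theorems \ref{main} and \ref{split} are proved in Section \ref{sec:proof}.

\section{Basic lemmas}
\label{sec:basic}

The facts in our first lemma are standard; see \cite{Z1997}. Part (iv) is a case of Tutte's theorem that a graph has a nowhere-zero $k$-flow if and only if it has a nowhere-zero flow with values in $\Z_k$.

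\begin{lem}
\label{basic}
A graph admits a nowhere-zero $3$-flow if it satisfies any one of the following conditions:
\begin{enumerate}
\item all its vertices have even valency;
\item it is a subdivision of a cubic bipartite graph;
\item it is an edge-disjoint union of subgraphs which admit nowhere-zero $3$-flows;
\item it has an orientation in which out-degree and in-degree are congruent modulo $3$ at every vertex.
\end{enumerate}
\end{lem}

The next lemma is also well known; compare \cite[Lemma 2.3]{ZZ2022}.

\begin{lem}
\label{regular}
Let $\Ga$ be a regular graph of odd valency, and let $\Sigma$ be a regular spanning subgraph of $\Ga$. Then $\Ga$ admits a nowhere-zero $3$-flow in each of the following cases:
\begin{enumerate}
\item $\Sigma$ has odd valency and admits a nowhere-zero $3$-flow;
\item $\Sigma$ is bipartite and has valency at least three.
\end{enumerate}
\end{lem}

\begin{proof}
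In case (i), the edges outside $\Sigma$ form a regular graph of even valency, so Lemma \ref{basic} (i) and (iii) apply. In case (ii), K\"onig's theorem decomposes $\Sigma$ into perfect matchings. Three of them form a cubic bipartite spanning subgraph, to which Lemma \ref{basic} (ii) and case (i) apply.
\end{proof}

\section{Layered Cayley graphs}
\label{sec:layer}

The arguments in \cite{NS2009,ZZ2022,AK1,AK2} rely on circular and M\"obius ladders inside the Cayley graph, and these come from short relations among the generators. We keep their idea of assembling a flow from subdivided cubic bipartite graphs. However, we obtain these graphs from a homomorphism onto a cyclic group, so that no short relation is needed.

\begin{theorem}
\label{layer}
Let $G$ be a group, let $r\ge3$ be an odd integer, and let $\theta\colon G\to\Z_r$ be a homomorphism. Let $a,b\in G$ satisfy $\theta(a)=\theta(b)=1$, and let $z$ be an involution of $G$. Suppose that, for some $x,y\in\{a,b\}$ (possibly equal), the cubic graph
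$$
\Delta=\Cay(G,\{z,\ xzx^{-1},\ y^{-1}zy\})
$$
is bipartite. Then $\Ga=\Cay(G,\{a,a^{-1},b,b^{-1},z\})$ admits a nowhere-zero $3$-flow.
\end{theorem}

\begin{proof}
We treat $a$ and $b$ as distinct symbols even if they are equal in $G$, and put $\bar a=b$ and $\bar b=a$. Write $r=2k+1$, and let $V_i=\theta^{-1}(i)$ for $i\in\Z_r$. For $w\in\{a,b\}$, let $E_i(w)$ be the set of edges $\{g,gw\}$ with $g\in V_i$; this is a perfect matching between $V_i$ and $V_{i+1}$. Since $r$ is odd, $\theta(z)=0$. Hence the edges $\{g,gz\}$ with $g\in V_i$ form a perfect matching $Z_i$ of $V_i$. The sets $E_i(a)$, $E_i(b)$ and $Z_i$, for $0\le i\le 2k$, partition $E(\Ga)$.

We distribute these sets among three edge-disjoint subgraphs $\Ga_1,\Ga_2,\Ga_3$, taken without isolated vertices:
\begin{align*}
E(\Ga_1)&=E_0(\bar x)\cup E_{2k}(\bar y)\cup\bigcup_{j=1}^{k}\big(E_{2j-1}(a)\cup E_{2j-1}(b)\big)\cup\bigcup_{j=1}^{k-1}E_{2j}(a),\\
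E(\Ga_2)&=\bigcup_{j=1}^{k-1}\big(E_{2j}(b)\cup Z_{2j}\cup Z_{2j+1}\big),\\
E(\Ga_3)&=E_0(x)\cup E_{2k}(y)\cup Z_0\cup Z_1\cup Z_{2k}.
\end{align*}
Each of the sets $E_i(w)$ and $Z_i$ appears exactly once. By Lemma \ref{basic} (iii), it is enough to find a nowhere-zero $3$-flow in each of the three subgraphs.

In $\Ga_1$, every vertex of $V_1\cup\cdots\cup V_{2k}$ has valency three. Every vertex of $V_0$ has valency two, with one neighbour in $V_1$ and the other in $V_{2k}$. Suppressing the vertices of $V_0$ therefore gives a cubic graph in which each edge joins $V_1\cup V_3\cup\cdots\cup V_{2k-1}$ to $V_2\cup V_4\cup\cdots\cup V_{2k}$. So Lemma \ref{basic} (ii) applies to $\Ga_1$.

The graph $\Ga_2$ is $2$-regular on $V_2\cup\cdots\cup V_{2k-1}$ (and is empty if $k=1$), so Lemma \ref{basic} (i) applies to it.

In $\Ga_3$, the vertices of $V_0$ have valency three and those of $V_1\cup V_{2k}$ have valency two. The three edges at a vertex $g\in V_0$ begin the paths
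$$
(g,\ gz),\qquad (g,\ gx,\ gxz,\ gxzx^{-1}),\qquad (g,\ gy^{-1},\ gy^{-1}z,\ gy^{-1}zy).
$$
Each of these paths ends in $V_0$ and has its internal vertices in $V_1\cup V_{2k}$, and every edge of $\Ga_3$ lies on such a path. Thus $\Ga_3$ is a subdivision of the subgraph of $\Delta$ induced by $V_0$. That subgraph is cubic, and it is bipartite by hypothesis. So Lemma \ref{basic} (ii) applies to $\Ga_3$ as well.
\end{proof}

\section{Technical lemmas}
\label{sec:tech}

The \emph{normal closure} of an element is the subgroup generated by its conjugates. A group is \emph{perfect} if it equals its derived subgroup. We shall twice use the following fact from linear algebra. Given vectors $v_1,\ldots,v_m$ in a vector space over $\F_2$ and scalars $c_1,\ldots,c_m$, there is a linear functional taking the value $c_i$ at $v_i$ for all $i$ if and only if $\sum_{i\in I}c_i=0$ for every index set $I$ with $\sum_{i\in I}v_i=0$.

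\begin{lem}
\label{triple}
Let $z$ be an involution of a group $G$ whose normal closure $L$ is not perfect. Then $L/L'$ is an elementary abelian $2$-group, and no conjugate of $z$ lies in $L'$. Moreover, if $z_1,z_2,z_3$ are conjugates of $z$ with $z_1z_2z_3\notin L'$, then $\Cay(G,\{z_1,z_2,z_3\})$ is bipartite.
\end{lem}

\begin{proof}
The abelian group $L/L'$ is generated by images of involutions, so it is an elementary abelian $2$-group. As $L'$ is normal in $G$, it contains either all conjugates of $z$ or none, and the first possibility would give $L=L'$.

Regard $L/L'$ as a vector space over $\F_2$. The images of $z_1,z_2,z_3$ are nonzero and have nonzero sum, so no odd number of them sum to zero. Hence there is a homomorphism $\chi\colon L\to\F_2$ with $\chi(z_i)=1$ for $i=1,2,3$. Fix a left transversal $T$ of $L$ in $G$, and give the vertex $t\ell$, where $t\in T$ and $\ell\in L$, the colour $\chi(\ell)$. Right multiplication by any $z_i$ changes the colour, so this is a proper $2$-colouring.
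\end{proof}

Any single application of Theorem \ref{layer} can be blocked by a relation among three conjugates of $z$. This is what happens in the graph on $A_4$ mentioned in Section \ref{sec:int}. When there are two independent layerings, however, we can find three applications that cannot all be blocked.

\begin{lem}
\label{odd}
Let $G$ be a group, let $p$ be an odd prime, and let $\pi\colon G\to\Z_p\times\Z_p$ be a homomorphism. Suppose that $\pi(a)$ and $\pi(b)$ are linearly independent, and that $z$ is an involution whose normal closure is not perfect. Then $\Cay(G,\{a,a^{-1},b,b^{-1},z\})$ admits a nowhere-zero $3$-flow.
\end{lem}

\begin{proof}
Composing $\pi$ with suitable linear functionals, we obtain homomorphisms $\theta_+,\theta_-\colon G\to\Z_p$ such that
$$
\theta_+(a)=\theta_+(b)=1,\qquad \theta_-(a)=\theta_-(b^{-1})=1.
$$
Put $u=aza^{-1}$, $v=a^{-1}za$ and $w=b^{-1}zb$. The graph in the statement is unchanged when $b$ is replaced by $b^{-1}$. So we may try to apply Theorem \ref{layer} to it in each of the following three ways.
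\begin{center}
\begin{tabular}{c|c|c|c}
homomorphism & pair mapped to $1$ & $(x,y)$ & $\{z,\ xzx^{-1},\ y^{-1}zy\}$\\ \hline
$\theta_+$ & $a,\ b$ & $(a,a)$ & $\{z,u,v\}$\\
$\theta_+$ & $a,\ b$ & $(a,b)$ & $\{z,u,w\}$\\
$\theta_-$ & $a,\ b^{-1}$ & $(b^{-1},a)$ & $\{z,w,v\}$
\end{tabular}
\end{center}
Let $L$ be the normal closure of $z$. By Lemma \ref{triple}, $L/L'$ is an elementary abelian $2$-group and
$$
(zuv)(zuw)(zwv)L'=zL'\neq L'.
$$
Hence at least one of $zuv$, $zuw$ and $zwv$ lies outside $L'$. By Lemma \ref{triple}, the corresponding cubic Cayley graph is bipartite, and Theorem \ref{layer} gives the required flow.
\end{proof}

The next lemma treats the prime $2$ and holds for arbitrary groups. Its first two cases rest on a familiar observation about subgroups of index two, which is also used in \cite{AK2}.

\begin{lem}
\label{even}
Let $G$ be a group such that $G/G'$ has order greater than four and has a noncyclic Sylow $2$-subgroup. Then every connected Cayley graph $\Cay(G,X)$ has a regular bipartite spanning subgraph of valency at least three.
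\end{lem}

\begin{proof}
Let $A=G/G'$ and $B=A/A^2$, where $A^2$ is the subgroup of squares in $A$. Then $B$ is a vector space over $\F_2$ of dimension at least two, and it is spanned by the images of the elements of $X$.

Suppose that some homomorphism $\chi\colon G\to\F_2$ takes the value $1$ on at least three members of $X$. These members form a connection multiset $Y$, and $\Cay(G,Y)$ is a subgraph of the required kind, with the two fibres of $\chi$ as its parts. This settles the first two cases below.

\smallskip
\textsf{Case 1.} $\dim B\ge3$.
\smallskip

Choose three elements of $X$ with independent images in $B$, and let $\chi$ take the value $1$ on each of them.

\smallskip
\textsf{Case 2.} $\dim B=2$, and some $x\in X$ of order greater than two has nonzero image in $B$.
\smallskip

Choose $x'\in X$ such that the images of $x$ and $x'$ form a basis of $B$, and let $\chi(x)=\chi(x')=1$. Then $\chi$ takes the value $1$ on the three distinct elements $x$, $x^{-1}$ and $x'$.

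\smallskip
\textsf{Case 3.} $\dim B=2$, and every element of $X$ with nonzero image in $B$ is an involution.
\smallskip

Choose involutions $c,d\in X$ whose images form a basis of $B$. Their images in $A$ lie in the Sylow $2$-subgroup of $A$ and generate it modulo its Frattini subgroup. Hence they generate it, and it has order four. As $|A|>4$, there is a homomorphism from $G$ onto $\Z_p$ for some odd prime $p$, and some $a\in X$ has nonzero image under it. This element $a$ is not an involution, so its image in $B$ is zero. We therefore have a homomorphism $\pi\colon G\to\Z_p\times\Z_2\times\Z_2$ with
$$
\pi(a)=(1,0,0),\qquad \pi(c)=(0,1,0),\qquad \pi(d)=(0,0,1).
$$
Write $\pi(g)=(i(g),j(g),k(g))$ with $i(g)\in\{0,1,\ldots,p-1\}$. Let $\Sigma$ be the spanning subgraph consisting of
\begin{itemize}
\item the edges $\{g,ga\}$ with $i(g)\ne p-1$,
\item the edges $\{g,gc\}$ with $i(g)\in\{0,p-1\}$, and
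\item all edges $\{g,gd\}$.
\end{itemize}
Then $\Sigma$ is cubic. The parity of $i(g)+j(g)+k(g)$ changes along each of its edges, so $\Sigma$ is bipartite.
\end{proof}

Our last lemma prepares for Theorem \ref{split}. There we shall encode a flow by a linear system over $\F_2$, which we solve by duality. A device of the same general kind appears in the recent proof of the cycle double cover conjecture; see \cite{Oum}.

\begin{lem}
\label{linear}
Under the hypotheses of Theorem \ref{split}, there are linear functionals $\alpha,\beta\colon N\to\F_2$ such that
\begin{align}
\alpha(n+{}^a n)+\beta(n+{}^b n)&=0\quad\text{for all } n\in N,\label{eq1}\\
\alpha(z)=\alpha({}^a z)=\beta(z)=\beta({}^b z)&=1.\label{eq2}
\end{align}
\end{lem}

\begin{proof}
We seek a linear functional on $N\oplus N$ which vanishes on the subspace $\{(n+{}^an,\ n+{}^bn):n\in N\}$ and takes the value $1$ at each of $(z,0)$, $({}^az,0)$, $(0,z)$ and $(0,{}^bz)$. Suppose that there is none. Then there are $y\in N$ and $\lambda,\lambda',\mu,\mu'\in\F_2$ with $\lambda+\lambda'+\mu+\mu'=1$ such that
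$$
y+{}^ay=\lambda z+\lambda'\,{}^az,\qquad y+{}^by=\mu z+\mu'\,{}^bz.
$$
Exactly one of the equalities $\lambda=\lambda'$ and $\mu=\mu'$ holds. The hypotheses are symmetric in $a$ and $b$, so we may assume that $\mu=\mu'$ and $\lambda\ne\lambda'$. Put $y_0=y+\mu z$. Then ${}^by_0=y_0$, and
$$
y_0+{}^ay_0=(\lambda+\mu)z+(\lambda'+\mu)\,{}^az\in\{z,\ {}^az\}.
$$
Thus $z$ or ${}^az$ lies in $W(a,b)$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{split}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Ga=\Cay(G,X)$ be connected, with $|X|\ge4$. By Lemma \ref{basic} (i), we may assume that $|X|$ is odd. Then $X$ contains an involution $z$. The normal closure of $z$ is a nontrivial solvable group, so it is not perfect. This is our only use of solvability.

Since $G/G'$ is a noncyclic abelian group, it has a noncyclic Sylow $p$-subgroup for some prime $p$.

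Suppose first that $p=2$. As $G/G'\not\cong\Z_2\times\Z_2$, we have $|G/G'|>4$. So the result follows from Lemma \ref{even} and Lemma \ref{regular} (ii).

Now suppose that $p$ is odd. Then there is a homomorphism $\pi$ from $G$ onto $\Z_p\times\Z_p$. Since $X$ generates $G$, it contains elements $a$ and $b$ such that $\pi(a)$ and $\pi(b)$ are linearly independent. The five elements $a,a^{-1},b,b^{-1},z$ have distinct images under $\pi$, so they form a subset $Y$ of $X$. By Lemma \ref{odd}, the $5$-regular spanning subgraph $\Cay(G,Y)$ of $\Ga$ admits a nowhere-zero $3$-flow. By Lemma \ref{regular} (i), so does $\Ga$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\Sigma=\Cay(G,\{a,a^{-1},b,b^{-1}\})$. We index the edges of $\Sigma$ by the pairs $(g,w)$ with $g\in G$ and $w\in\{a,b\}$, where $(g,w)$ joins $g$ to $gw$ and where $a$ and $b$ are treated as distinct symbols. Two functions $f_a,f_b\colon G\to\F_2$ determine an orientation of $\Sigma$: the edge $(g,w)$ is directed from $g$ to $gw$ if $f_w(g)=0$, and from $gw$ to $g$ otherwise. The out-degree of $g$ is then congruent modulo $2$ to
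$$
P(g)=f_a(g)+f_a(ga^{-1})+f_b(g)+f_b(gb^{-1}).
$$
Take $\alpha$ and $\beta$ as in Lemma \ref{linear}. We shall use functions satisfying
\begin{equation}
\label{eq3}
f_a(gn)=f_a(g)+\alpha(n),\qquad f_b(gn)=f_b(g)+\beta(n)\qquad(g\in G,\ n\in N).
\end{equation}

\smallskip
\textsf{Step 1.} There are functions satisfying \eqref{eq3} for which every out-degree is odd.
\smallskip

Begin with $f_a(kn)=\alpha(n)$ and $f_b(kn)=\beta(n)$ for $k\in K$ and $n\in N$. These functions satisfy \eqref{eq3}. Since $gnw^{-1}=gw^{-1}\cdot{}^wn$, it follows from \eqref{eq3} and \eqref{eq1} that
$$
P(gn)=P(g)+\alpha(n+{}^an)+\beta(n+{}^bn)=P(g).
$$
Write $a^{-1}=k_an_a$ and $b^{-1}=k_bn_b$, with $k_a,k_b\in K$ and $n_a,n_b\in N$. Then $P(k)=\alpha(n_a)+\beta(n_b)$ for every $k\in K$. Hence $P$ is constant on $G$. If this constant is $1$, then Step 1 is complete.

Suppose that it is $0$. Let $Q$ be the auxiliary graph on $G/N$, with loops allowed, which has an edge $(gN,w)$ joining $gN$ to $gwN$ for each coset $gN$ and each $w\in\{a,b\}$. Since $X$ generates $G$ and $z\in N$, the graph $Q$ is connected. It has an even number $|K|$ of vertices. Pair up these vertices, join each pair by a path, and let $J$ be the symmetric difference of the edge sets of these paths. Then $J$ contains no loop, and every vertex of $Q$ is incident with an odd number of edges of $J$.

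Now add $1$ to $f_w(g)$ whenever $(gN,w)\in J$. The change is constant on each coset of $N$, so \eqref{eq3} remains true. It adds $1$ to $P(g)$ for every $g$, so all out-degrees become odd.

\smallskip
\textsf{Step 2.} The orientation from Step 1 extends to an orientation of $\Cay(G,X)$ in which every out-degree is $1$ or $4$.
\smallskip

By \eqref{eq2} and \eqref{eq3}, for $g\in G$ and $w\in\{a,b\}$ we have
$$
f_w(gz)=f_w(g)+1,\qquad f_w(gzw^{-1})=f_w(gw^{-1}\cdot{}^wz)=f_w(gw^{-1})+1.
$$
So each of the four edges of $\Sigma$ at $g$ points away from $g$ exactly when the corresponding edge at $gz$ points towards $gz$. The out-degrees of $g$ and $gz$ in $\Sigma$ therefore sum to $4$. Both are odd, so one of them is $3$ and the other is $1$. Direct the remaining edge $\{g,gz\}$ away from the end whose out-degree is $3$. After this has been done for all such edges, every out-degree is $1$ or $4$.

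\smallskip
As $\Cay(G,X)$ has valency five, out-degree and in-degree now differ by $3$ at every vertex. By Lemma \ref{basic} (iv), $\Cay(G,X)$ admits a nowhere-zero $3$-flow.

Finally, if neither $a$ nor $b$ centralizes a nonidentity element of $N$, then $W(a,b)=W(b,a)=\{0\}$, and the condition on $z$ holds automatically.
\end{proof}

\end{document}
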